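\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\Kad}{K_{ad}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\phi}{\varphi}
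\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Non-zero constraints with two frequencies]{Non-zero constraints for Maxwell's equations\\ with two prescribed frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-zero constraints, such as the linear independence of three electric fields, for the time-harmonic Maxwell's equations with prescribed illuminations. Alberti [J.~Differential Equations 258 (2015) 2767--2793] showed that finitely many frequencies enforce a constraint that holds everywhere at frequency zero. For his explicit illuminations, this is ensured by taking the conductivity close to a constant. We assume only that the constraint can be met at each point by local solutions, which is a necessary condition. Then any two distinct frequencies suffice for an open and dense set of conductivities, whatever the other coefficients, and for a generic conductivity every set of four frequencies suffices. Both numbers are optimal. The media for which no set of frequencies works form a set of infinite codimension, and examples show that this exceptional set cannot be dispensed with.
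\end{abstract}

\maketitle

\section{Introduction}

Suppose that a bounded domain $\Omega\subseteq\R^3$ is filled with a medium of permeability $\mu$, permittivity $\epsilon$ and conductivity $\sigma$. An illumination $\phi_i$ applied at the frequency $\omega>0$ generates the field $U^i_\omega=(E^i_\omega,H^i_\omega)$ that solves
\begin{equation}\label{eq:maxwell}
\left\{\begin{array}{ll}
\curl E^i_\omega=\ii\omega\mu H^i_\omega&\text{in }\Omega,\\
\curl H^i_\omega=(\sigma-\ii\omega\epsilon)E^i_\omega&\text{in }\Omega,\\
E^i_\omega\times\nu=\phi_i\times\nu&\text{on }\bo.
\end{array}\right.
\end{equation}
Hybrid imaging methods recover the coefficients from internal measurements of such fields. Their reconstruction formulae apply only where certain quantities $\zeta_l(U^1_\omega,\dots,U^b_\omega)$ do not vanish, the model constraint being
\begin{equation}\label{eq:det}
\det\begin{bmatrix}E^1_\omega&E^2_\omega&E^3_\omega\end{bmatrix}(x)\neq0.
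\end{equation}

At a single frequency, good illuminations can be obtained from complex geometric optics solutions or from the Runge approximation \cite{CY,GB}, but they depend on the unknown medium. Extending his work on the Helmholtz equation \cite{A13}, Alberti \cite{A15} proposed to fix the illuminations and to vary $\omega$ in an interval $\Kad$. His main result \cite[Theorem~6]{A15} assumes that the constraints hold throughout $\cl$ at $\omega=0$ for a reference conductivity $\hat\sigma$. For $\sigma$ close to $\hat\sigma$, it provides a finite set $K\subseteq\Kad$ such that at each point the constraints hold for some $\omega\in K$. Thus $\e_1,\e_2,\e_3$ enforce \eqref{eq:det} when $\sigma$ is nearly constant. He asked for a lower bound, for the number of frequencies needed (suggesting four), and whether the restriction on $\sigma$ can be removed.

A priori bounds for the constraints and for $\#K$ were given in \cite{A15b}. For real analytic coefficients, Alberti and Capdeboscq \cite{AC16} showed that an open and dense set of quadruples of frequencies works on compact subsets of $\Omega$. Both papers keep the hypothesis at $\omega=0$, and this is a real restriction: by a theorem of Alberti, Bal and Di Cristo \cite{ABD}, for any fixed real boundary potential the static field has a zero for an open set of conductivities. In \cite{A16} the hypothesis is avoided for the Helmholtz equation and the constraint $\nabla u\ne0$, with a generic boundary value and a simple spectrum.

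Here we drop the hypothesis at $\omega=0$, and prescribe both the illuminations and the frequencies. We assume only that at each point the constraints can be met by some local solutions. For the three constraints and the explicit illuminations of \cite{A15}, this is true in every medium. We prove the following, up to the boundary and with the Sobolev regularity used in \cite{A15}.
\begin{itemize}
\item Any two distinct frequencies suffice for an open and dense set of conductivities, for arbitrary $\epsilon$ and $\mu$. This is false for one frequency.
\item For a residual set of conductivities, every set of four frequencies suffices. This is false for three frequencies.
\item The conclusion of \cite[Theorem~6]{A15} holds outside a closed set of media of infinite codimension. However, no finite family of illuminations enforces \eqref{eq:det} in all media, and $\e_1,\e_2,\e_3$ can fail at all frequencies even in an isotropic medium.
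\end{itemize}
The roles of $\sigma$ and $\epsilon$ may be exchanged, so that $\sigma$ is arbitrary and $\epsilon$ is generic.

The count behind the number two is that a complex constraint failing at two frequencies gives four real equations in three variables. To justify it, we show that a real scalar perturbation of one coefficient moves the fields and their derivatives at a point independently for all illuminations and frequencies. The obstruction is a linear relation among products of solutions, and the main task is to exclude such relations outside a set of infinite codimension. Perturbing coefficients to obtain generic properties goes back to Uhlenbeck \cite{U} and Albert \cite{Alb}. We borrow from Henry \cite{H} the idea of repeatedly extracting identities from the fact that an operator has finite rank. A comparable statement on products, for Cauchy--Riemann operators, is due to Wendl \cite{W}. We use no unique continuation theorem, which is essential since the coefficients need not be Lipschitz.

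The results are stated in Section~\ref{sec:main}, and the main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:appl} treats the applications and the counterexamples. The properties of Maxwell's equations used along the way are established in Section~\ref{sec:maxwell}.

\section{Main results}\label{sec:main}

Fix an integer $\kappa\ge1$ and $p\in(3,\infty)$, and put $\alpha=1-3/p$. The domain $\Omega$ is bounded and of class $C^{\kappa+1,1}$, and both $\Omega$ and $\bo$ are connected and simply connected. A \emph{medium} is a triple $M=(\mu,\epsilon,\sigma)$ of real symmetric tensors in $W^{\kappa,p}(\Omega)$ that are positive definite on $\cl$. The set $\M$ of media is open in a separable Banach space. An \emph{illumination} is a field $\phi\in W^{\kappa,p}(\Omega;\C^3)$ with $\curl\phi\cdot\nu=0$ on $\bo$. Problem \eqref{eq:maxwell} has a unique solution, which lies in $W^{\kappa,p}(\Omega)\subseteq C^{\kappa-1,\alpha}(\cl)$. We write $j_xU$ for the vector of the derivatives of $U$ at $x$ of orders $0,\dots,\kappa-1$. Dot products are bilinear, and $\Kad\subseteq(0,\infty)$ is a compact interval of positive length.

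\subsection{Complete sets of measurements in a generic medium}

A \emph{constraint} is a map $\zeta=(\zeta_1,\dots,\zeta_r)$ of the form
\[
\zeta_l(U^1,\dots,U^b)(x)=\sum_\gamma c_{l,\gamma}(x)\,(j_xU^1,\dots,j_xU^b)^\gamma ,
\]
where $\gamma$ runs over multi-indices and $\sum_\gamma\|c_{l,\gamma}\|_{W^{1,p}(\Omega)}t^{|\gamma|}<\infty$ for all $t>0$. As $W^{1,p}(\Omega)$ is a Banach algebra, $\zeta_l$ is an entire map from $W^{\kappa,p}$ to $W^{1,p}$.

\begin{defn}[\cite{A15}]
Let $K\subseteq(0,\infty)$ be finite. The set of measurements $K\times\{\phi_1,\dots,\phi_b\}$ is \emph{$\zeta$-complete} if there is $s>0$ such that each $x\in\cl$ admits $\omega\in K$ with $|\zeta_l(U^1_\omega,\dots,U^b_\omega)(x)|\ge s$ for $l=1,\dots,r$.
\end{defn}

By compactness, this means that the functions
\[
g_\omega(x,M)=\prod_{l=1}^r\zeta_l(U^1_\omega,\dots,U^b_\omega)(x),\qquad\omega\in K,
\]
have no common zero in $\cl$.

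\begin{example}\label{exa}
The constraints considered in \cite{A15} are $\zeta^{(1)}=\det[E^1\ E^2\ E^3]$, with $\kappa=1$, and
\[
\zeta^{(2)}=\det\begin{bmatrix}\eta(E^1,E^2)&\eta(E^3,E^4)&\eta(E^5,E^6)\end{bmatrix},\qquad\zeta^{(3)}=(\zeta^{(2)},E^1\cdot\e_2),
\]
with $\kappa=2$. Here $\eta(u,v)=L(u)v-L(v)u$ and $L(u)=\nabla u-2\,{}^t\nabla u+(\dv u)I$.
\end{example}

A \emph{local solution at $x\in\cl$ with boundary value $\phi$} is a pair $(E,H)$ of square integrable fields that solves the first two equations of \eqref{eq:maxwell} in $\Omega\cap B(x,\rho)$, for some $\rho>0$, and satisfies $E\times\nu=\phi\times\nu$ on $\bo\cap B(x,\rho)$. The boundary value plays no role if $x\in\Omega$. Local solutions are of class $W^{\kappa,p}$ near $x$.

\begin{defn}
Fix the illuminations $\phi_1,\dots,\phi_b$ and a medium $M$. The constraint $\zeta$ is \emph{attainable at $(x,\omega)$} if there are local solutions $V^1,\dots,V^b$ at $x$, with frequency $\omega$ and boundary values $\phi_1,\dots,\phi_b$, such that $\zeta_l(V^1,\dots,V^b)(x)\ne0$ for all $l$. We set
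\[
\F_M(x)=\{\omega>0:\ \zeta\text{ is attainable at }(x,\omega)\text{, but }g_\omega(x,M)=0\}.
\]
\end{defn}

Attainability is clearly necessary for $g_\omega(x,M)\neq0$. It is a local version of the condition defining the candidate set in \cite{AC22}.

We only perturb media by real scalar functions $h$, in one coefficient. Fix either of the two conventions
\begin{equation}\label{eq:conv}
M+h=(\mu,\epsilon,\sigma+hI)\qquad\text{or}\qquad M+h=(\mu,\epsilon+hI,\sigma).
\end{equation}
Everything below holds for both. Exceptional sets are measured by finite-dimensional slices, in the spirit of \cite{HSY}.

\begin{defn}\label{def:codim}
A subset of $\M$ has \emph{codimension at least $c$} if it is covered by countably many closed sets $A\subseteq\M$, each admitting a finite-dimensional space $Y\subseteq C_c^\infty(\Omega;\R)$ such that
\[
\dim_{\mathcal H}\{h\in Y:M+h\in A\}\le\dim Y-c\qquad\text{for all }M\in\M,
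\]
where $\dim_{\mathcal H}$ is the Hausdorff dimension. It has \emph{infinite codimension} if this holds for all $c$.
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\phi_1,\dots,\phi_b$ be illuminations whose traces $\phi_i\times\nu$ are linearly independent over $\C$. Let $\zeta$ be a constraint and $m\ge1$.
\begin{enumerate}
\item For every set $K\subseteq(0,\infty)$ of $m$ frequencies,
\[
\{M\in\M:K\subseteq\F_M(x)\text{ for some }x\in\cl\}
\]
has codimension at least $2m-3$.
\item The set $\{M\in\M:\#\F_M(x)\ge m\text{ for some }x\in\cl\}$ has codimension at least $m-3$.
\end{enumerate}
\end{thm}

The independence of the traces costs no generality, since $\zeta$ can be rewritten in terms of a basis of their span.

A \emph{class of media} is a relatively open subset of $\M\cap\mathcal L$, where $\mathcal L$ is a closed affine subspace invariant under $M\mapsto M+h$ for $h\in C_c^\infty(\Omega;\R)$. Examples are $\M$ itself, the media with given $\mu$ and $\epsilon$, those with given $\mu$ and $\sigma$, and the isotropic media with $\mu=1$.

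\begin{cor}\label{cor}
Let $\phi_1,\dots,\phi_b$ and $\zeta$ be as in Theorem~\ref{thm:main}. Let $\mathcal C$ be a class of media in all of which $\zeta$ is attainable at every $(x,\omega)\in\cl\times\Kad$.
\begin{enumerate}
\item For any distinct $\omega_1,\omega_2\in\Kad$, the media for which $\{\omega_1,\omega_2\}\times\{\phi_1,\dots,\phi_b\}$ is $\zeta$-complete form an open and dense subset of $\mathcal C$.
\item For all media in a residual subset of $\mathcal C$, the set $K\times\{\phi_1,\dots,\phi_b\}$ is $\zeta$-complete for every $K\subseteq\Kad$ with $\#K=4$.
\item The media in $\mathcal C$ for which no finite $K\subseteq\Kad$ gives a $\zeta$-complete set form a relatively closed set of infinite codimension. For this part it is enough that, for each $M\in\mathcal C$ and $x\in\cl$, $\zeta$ be attainable at $(x,\omega)$ for one $\omega\in\Kad$.
\end{enumerate}
\end{cor}

\begin{rem}
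The hypothesis in part (3) is necessary. Thus, up to a set of infinite codimension, it characterizes the media for which the conclusion of \cite[Theorem~6]{A15} holds. Unlike \cite{A15}, we take the tensors symmetric and the maps $\zeta_l$ local, as they are in all the applications given there. We do not estimate the lower bound $s$.
\end{rem}

\subsection{Applications to hybrid problems}

In \cite[\S2.2]{A15}, complete sets for $\zeta^{(1)}$ or $\zeta^{(2)}$ are used to recover scalar $\epsilon$ and $\sigma$ from internal magnetic fields, and complete sets for $\zeta^{(3)}$ are used in electro-seismic imaging. The illuminations chosen there satisfy our hypothesis with no condition on the medium.

\begin{prop}\label{prop:appl}
Take the illuminations $\e_1,\e_2,\e_3$ for $\zeta^{(1)}$, and
\[
\e_2,\quad\nabla(x_1x_2),\quad\e_3,\quad\nabla(x_2x_3),\quad\e_1,\quad\nabla(x_1x_3)
\]
for $\zeta^{(2)}$ and $\zeta^{(3)}$. In every medium these constraints are attainable at all $(x,\omega)\in\cl\times(0,\infty)$. Hence Corollary~\ref{cor} applies to them in every class of media.
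\end{prop}

Consequently, those three reconstruction procedures work with any two frequencies for an open and dense set of pairs $(\epsilon,\sigma)$, of arbitrary contrast. The next result shows that the three parts of Corollary~\ref{cor} are sharp. By a \emph{smooth ball} we mean a domain whose closure is $C^\infty$-diffeomorphic to the closed unit ball.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item Given a smooth ball $\Omega$ and finitely many illuminations $\phi_i$, there are a smooth medium and $x_0\in\Omega$ such that $E^i_\omega(x_0)=0$ for all $i$ and all $\omega>0$.
\item There are a smooth ball $\Omega$, smooth scalar $\mu,\epsilon,\sigma$ and $x_0\in\Omega$ such that the electric field generated by $\e_3$ vanishes at $x_0$ for all $\omega>0$.
\item Given a smooth ball $\Omega$ and distinct $\omega_1,\omega_2,\omega_3>0$, there is a non-empty open set of media in each of which $K\times\{\e_1,\e_2,\e_3\}$ fails to be $\zeta^{(1)}$-complete both for $K=\{\omega_1\}$ and for some set $K$ of three frequencies. These may be required to lie in given neighborhoods of $\omega_1,\omega_2,\omega_3$.
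\end{enumerate}
\end{thm}

\begin{rem}
By (1) and (2), the closeness assumption in \cite[Proposition~11]{A15} cannot simply be deleted. In both examples $\mu$ is variable. We do not know whether $\e_1,\e_2,\e_3$ can fail at all frequencies in an isotropic medium with $\mu=1$.
\end{rem}

\section{The multi-frequency approach in a generic medium}\label{sec:proof}

\subsection{Sets of positive codimension}

Let $\partial_h$ denote the derivative with respect to $M$ in the direction $h$, and let $\Theta\subseteq\R^d$ be locally compact. A function of $(\theta,M)\in\Theta\times\M$, defined on an open set, is called \emph{tame} if it is continuous, together with its derivatives $\partial_h$, and is $\alpha$-H\"older in $\theta$, locally uniformly in $(\theta,M)$.

\begin{lem}\label{lem:codim}
Let $\Z\subseteq\Theta\times\M$ and $N\ge1$. Suppose that each point of $\Z$ has a neighborhood on which there is a tame $\R^N$-valued map $\Psi$ that vanishes on $\Z$, and such that $h\in C_c^\infty(\Omega;\R)\mapsto\partial_h\Psi\in\R^N$ is onto at that point.
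\begin{enumerate}
\item The projection of $\Z$ to $\M$ has codimension at least $N-d/\alpha$.
\item Suppose that $\theta=(x,t)\in\cl\times O$, with $O\subseteq\R^n$ open and $n\ge0$, and that each $\Psi$ is given by a real analytic map $(t,M)\mapsto\Psi(\cdot,t,M)\in W^{1,p}(\Omega;\R^N)$. Then the projection has codimension at least $N-3-n$.
\end{enumerate}
\end{lem}

\begin{proof}
At a given point of $\Z$ choose $h_1,\dots,h_N$ such that the matrix $(\partial_{h_k}\Psi)_k$ is invertible, and write $h_s=\sum_ks_kh_k$. Take a neighborhood $\Theta'\times\mathcal B$, with $\Theta'$ compact and $\mathcal B$ a closed ball, on which this matrix is nearly constant. Countably many such neighborhoods cover $\Z$. The set $A$ of those $M\in\mathcal B$ for which $\Psi(\cdot,M)$ has a zero in $\Theta'$ is closed. Fix $M\in\M$ and let $A_M=\{s:M+h_s\in A\}$. If $s,s'\in A_M$ correspond to the zeros $\theta,\theta'$, then the convexity of $\mathcal B$ gives
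\begin{equation}\label{eq:ss}
\begin{split}
|s-s'|&\le C|\Psi(\theta,M+h_{s'})-\Psi(\theta,M+h_s)|\\
&=C|\Psi(\theta,M+h_{s'})-\Psi(\theta',M+h_{s'})|.
\end{split}
\end{equation}
Thus $A_M$ is an $\alpha$-H\"older image of a subset of $\R^d$, which proves (1).

For (2) we use the covering argument of Marcus and Mizel \cite{MM}. It suffices to consider $(t,s)$ in a small cube, in a neighborhood of which $\Psi(\cdot,t,M+h_s)$ is a power series converging absolutely in $W^{1,p}$. Extending its coefficients to $\R^3$ by a bounded linear operator, we find $w\in L^p(\R^3)$ with $|\nabla_x\Psi|\le w$ for all these $(t,s)$. Cover $\cl$ by $O(\delta^{-3})$ non-overlapping cubes $Q$ of side $\delta$ and put $o_Q=\delta+\delta^\alpha\|w\|_{L^p(Q)}$. For each $Q$, cover the range of $t$ by $O(o_Q^{-n})$ cubes $Q'$ of side $o_Q$. By \eqref{eq:ss} and Morrey's inequality, the points $s$ corresponding to zeros in $Q\times Q'$ form a set of diameter at most $Co_Q$. The sum of the $(3+n)$-th powers of these diameters is at most
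\[
C\sum_Qo_Q^3\le C+C\delta^{3\alpha}(\delta^{-3})^{1-3/p}\|w\|_{L^p}^3\le C'.
\]
Letting $\delta\to0$ gives $\dim_{\mathcal H}A_M\le3+n$.
\end{proof}

\subsection{Maxwell's equations}

The three propositions of this subsection are proved in Section~\ref{sec:maxwell}. Write $\sigma-\ii\omega\epsilon=\beta a_\omega$, where $\beta=1$ under the first convention in \eqref{eq:conv} and $\beta=-\ii\omega$ under the second. Then $a_\omega$ is symmetric with positive definite real part, and passing from $M$ to $M+h$ adds $hI$ to $a_\omega$. The index $\omega$ will often be omitted. For $f\in L^2(\Omega;\C^3)$ let $\RR f=(E,H)$ solve
\begin{equation}\label{eq:source}
\curl E=\ii\omega\mu H,\quad\curl H=\beta(aE+f)\quad\text{in }\Omega,\qquad E\times\nu=0\quad\text{on }\bo,
\end{equation}
and put $Rf=E$. Let $J_{x,\omega}$ be the space of the vectors $j_xV$, where $V$ is a local solution at $x$ with boundary value $0$. Finally, let $\Omega_x=\Omega\setminus\{x\}$.

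\begin{prop}\label{prop:A}
The operator $R$ is bounded on $L^2$ and $\int Rf\cdot g=\int f\cdot Rg$. The map $(\omega,M)\mapsto U^i_\omega\in W^{\kappa,p}$ is real analytic, and
\begin{equation}\label{eq:var}
U^i_\omega(M+h)-U^i_\omega(M)=\RR\bigl(hE^i_\omega(M+h)\bigr),\qquad\partial_hU^i_\omega=\RR(hE^i_\omega),
\end{equation}
where $\RR$ refers to $M$. Moreover
\begin{equation}\label{eq:J}
J_{x,\omega}=\{j_x\RR f:\ f\in L^2,\ f=0\text{ near }x\},
\end{equation}
and for such $f$ the vector $j_x\RR f$ is analytic in $(\omega,M)$.
\end{prop}

\begin{prop}\label{prop:B}
For every $x\in\cl$ and every complex vector $\lambda$ there is a continuous field $G=G_{x,\lambda}$ on $\cl\setminus\{x\}$, with $G\times\nu=0$ on $\bo\setminus\{x\}$, such that
\begin{equation}\label{eq:G}
\lambda\cdot j_x\RR f=\int_\Omega G\cdot f\qquad\text{for all }f\in L^2\text{ vanishing near }x.
\end{equation}
For $y\ne x$, the value $G(y)$ is jointly continuous in all variables and tame with respect to $\theta=(x,\lambda,\omega)$. If $h\in C_c^\infty(\Omega_x;\R)$, then $\partial_hG=R(hG)$.
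\end{prop}

For $z\neq y$ in $\Omega$, define the matrix $R(z,y)$ by $R(z,y)v=G_{y,\lambda}(z)$, where $\lambda\cdot j_y(E,H)=v\cdot E(y)$. By the symmetry of $R$ we have ${}^tR(z,y)=R(y,z)$, and $Rf(z)=\int R(z,y)f(y)\,dy$ for $z\notin\supp f$.

\begin{prop}\label{prop:C}
Let $y_n\to y_0\in\Omega$ and $\rho_n\to0^+$, and put $D_nf=\rho_n^{-3/2}f((\cdot-y_n)/\rho_n)$ and $a_0=a(y_0)$. For compactly supported $f\in L^2(\R^3;\C^3)$, the fields $D_n^{-1}RD_nf$, extended by zero, converge weakly in $L^2(\R^3)$ to $\Gamma f$, where $\Gamma$ is the Fourier multiplier with symbol $-\tau\otimes\tau/(\tau\cdot a_0\tau)$. Moreover
\[
\rho_n^3R(y_n+\rho_nz,y_n+\rho_nw)\to\Gamma(z-w)
\]
locally uniformly for $z\ne w$. Here $\Gamma(w)=c\,Q(w)^{-5/2}\Lambda(w)$ with $c\neq0$ and
\[
Q(w)=w\cdot a_0^{-1}w,\qquad\Lambda(w)=3\,a_0^{-1}w\otimes a_0^{-1}w-Q(w)a_0^{-1}.
\]
\end{prop}

For real $w\ne0$ we have $\re Q(w)>0$, and $a_0\Lambda(w)/Q(w)$ has eigenvalues $2,-1,-1$. So $\Gamma(w)$ is invertible. Applying the proposition with $\rho_n=|z_n-y_n|$ to arbitrary sequences $z_n,y_n\to y_0$, we find $c'>0$ such that
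\begin{equation}\label{eq:lower}
|R(z,y)v|\ge c'|z-y|^{-3}|v|\qquad\text{for }z\neq y\text{ near }y_0.
\end{equation}

\subsection{Regular media}

We call a medium \emph{regular} if, for every $x\in\cl$ and every finite $K\subseteq(0,\infty)$, the real linear map
\begin{equation}\label{eq:regular}
C_c^\infty(\Omega_x;\R)\longrightarrow\prod_{\omega\in K}(J_{x,\omega})^b,\qquad h\longmapsto(j_x\partial_hU^i_\omega)_{i,\omega},
\end{equation}
is onto. The following is the core of the argument.

\begin{prop}\label{prop:regular}
If the traces $\phi_i\times\nu$ are linearly independent, then the media that are not regular form a set of infinite codimension.
\end{prop}

We first show that suitable products of Green's functions are independent.

\begin{lem}\label{lem:products}
Given $\omega$, $M$ and $N$, there is a non-empty open set of tuples of distinct points $z_1,\dots,z_N,y_1,\dots,y_N\in\Omega$ such that, for all $\xi\in\R^3\setminus\{0\}$, the $3N^2$ functions
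\[
w\longmapsto\e_l\cdot R(z_k,w)R(w,y_n)\xi
\]
are linearly independent over $\C$ on a ball in $\Omega$ that avoids these points.
\end{lem}

\begin{proof}
First replace $R(z,w)$ by $\Gamma(z-w)$, for some $y_0\in\Omega$, and take any distinct points of $\R^3$ and any closed ball avoiding them. Suppose that
\[
\sum_{k,n}v_{kn}\cdot\Gamma(w-z_k)\Gamma(w-y_n)\xi=0
\]
on the ball. As $Q$ has rank three, the polynomials $Q(w-z_k)$ and $Q(w-y_n)$ are irreducible, and no two are proportional. Hence the products $Q(w-z_k)Q(w-y_n)$ are distinct modulo squares, and their square roots are linearly independent over the field of rational functions. It follows that $v_{kn}\cdot\Lambda(w-z_k)\Lambda(w-y_n)\xi\equiv0$ for each $k,n$. Put $v=v_{kn}$ and $u=\Lambda(z_k-y_n)\xi\ne0$. The quadratic terms of this polynomial at $z_k$ give
\[
3(v\cdot a_0^{-1}w)(u\cdot a_0^{-1}w)\equiv Q(w)\,v\cdot a_0^{-1}u.
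\]
Since $Q$ is irreducible, both sides vanish, and so $v=0$.

The Gram determinant of these functions is therefore bounded below, uniformly for $|\xi|=1$. By Proposition~\ref{prop:C}, the Gram determinant for $R$ is also bounded below once the points and the ball are mapped by $w\mapsto y_0+\rho w$ with $\rho$ small. By continuity, it stays positive when the points are moved slightly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
We may fix $m=\#K$. Suppose that \eqref{eq:regular} is not onto. Then there are vectors $\lambda^i_\omega$, not all annihilating the respective $J_{x,\omega}$, such that
\[
\re\sum_{i,\omega}\lambda^i_\omega\cdot j_x\RR(hE^i_\omega)=0,\qquad h\in C_c^\infty(\Omega_x;\R).
\]
Let $G^i_\omega$ be the field associated with $x$ and $\lambda^i_\omega$ by Proposition~\ref{prop:B}, at the frequency $\omega$. By \eqref{eq:J}, these fields are not all identically zero. Set
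\[
T_\omega(z,y)=\sum_{i=1}^b\bigl(E^i_\omega(z)\otimes G^i_\omega(y)+G^i_\omega(z)\otimes E^i_\omega(y)\bigr),\qquad z,y\in\Omega_x.
\]
By \eqref{eq:G}, the function $S_0(y)=\re\sum_{\omega\in K}\tr T_\omega(y,y)$ vanishes on $\Omega_x$.

Let the parameter $\theta$ consist of $x$, the $m$ distinct frequencies and the vectors $\lambda^i_\omega$. Let $\Z$ be the set of all $(\theta,M)$ such that $S_0\equiv0$ and some $G^i_\omega\not\equiv0$. Call a subset of $\Z$ \emph{negligible} if its projection to $\M$ has infinite codimension. Countable unions of negligible sets are negligible, and we have to show that $\Z$ is negligible. We shall use the following principle.
\begin{itemize}
\item[(P)] Let $S$ be a continuous scalar or matrix function on $\Omega_x$ whose values are tame functions of $(\theta,M)$. Then the points of $\Z$ at which $S\equiv0$ and $h\in C_c^\infty(\Omega_x;\R)\mapsto\partial_hS$ has infinite rank form a negligible set.
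\end{itemize}
Indeed, for every $N$, Lemma~\ref{lem:codim}(1) applies with $\Psi$ made of $N$ real or imaginary parts of point values of $S$.

\smallskip
\emph{Step 1. Outside a negligible set, no non-zero element of}
\[
\mathcal V_\omega=\operatorname{span}\{E^i_\omega,G^i_\omega:i=1,\dots,b\}\subseteq C(\cl\setminus\{x\};\C^3),\qquad\omega\in K,
\]
\emph{vanishes on a non-empty open set.}

Suppose that $V\in\mathcal V_\omega\setminus\{0\}$ and that the interior $O$ of its zero set in $\Omega_x$ is not empty. The set $\partial O\cap\Omega_x$ disconnects $\Omega_x$, so it is infinite. Given $N$, choose $N$ distinct points in it. Near the $n$-th one, pick $z_n\in O$ with rational coordinates and $y_n$ with $V(y_n)\ne0$, and put $v_n=V(y_n)/|V(y_n)|$. Regard the coefficients of $V$ with respect to $E^i_\omega,G^i_\omega$ as additional parameters. Then $\partial_hV=R(hV)$. Letting $h$ concentrate at $y_k$, we see that the range of $h\mapsto(\partial_hV(z_n))_n$ contains the vectors
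\[
\bigl(R(z_n,y_k)v_k\bigr)_{n=1}^N\in\C^{3N},\qquad k=1,\dots,N.
\]
As $z_n$ and $y_n$ approach the chosen points, the entries with $n\ne k$ stay bounded, while those with $n=k$ blow up by \eqref{eq:lower}. So these $N$ vectors can be made independent. We now apply Lemma~\ref{lem:codim}(1) to $N$ real components of the equations $V(z_n)=0$, separately for each of the countably many tuples $(z_n)$. The number of parameters does not depend on $N$, and the claim follows.

\smallskip
\emph{Step 2. Outside a negligible set, $T_\omega(y,y)=0$ for all $y\in\Omega_x$ and $\omega\in K$.}

For $n\ge1$ and a real unit vector $\xi$ put
\[
S_n(y,\xi)=\re\sum_{\omega\in K}\frac{\xi\cdot T_\omega(y,y)\xi}{(\xi\cdot a_\omega(y)\xi)^n}.
\]
Let $S$ be $S_0$ or $S_n(\cdot,\xi)$, and let $B\Subset\Omega_x$ be a ball centered at $y$. On $C_c^\infty(B;\R)$, the operator $Ah=\partial_hS|_B$ is the real part of a finite sum of terms $ch$ and $v\cdot R(hw)$, with $c,v,w$ continuous on $\overline B$. In particular it is bounded in $L^2$. Let $D_k$ be dilations about $y$ as in Proposition~\ref{prop:C}. After conjugation by $D_k$, the above terms converge weakly to the Fourier multipliers with the symbols
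\[
c(y)\qquad\text{and}\qquad-\frac{(\tau\cdot v(y))(\tau\cdot w(y))}{\tau\cdot a_\omega(y)\tau}.
\]
These symbols are even, so taking real parts of the operators amounts to taking real parts of the symbols. Using $\partial_hE=R(hE)$, $\partial_hG=R(hG)$ and $\partial_ha=hI$, we find that the limit of $D_k^{-1}AD_k$ has the symbol $-2S_1(y,\tau/|\tau|)$ if $S=S_0$, and
\begin{equation}\label{eq:symbol}
-nS_{n+1}(y,\xi)-2(\xi\cdot\tau)\re\sum_{\omega\in K}\frac{\tau\cdot T_\omega(y,y)\xi}{(\tau\cdot a_\omega(y)\tau)(\xi\cdot a_\omega(y)\xi)^n}
\end{equation}
if $S=S_n(\cdot,\xi)$.

If $A$ has finite rank, then $AD_kh\to0$ in $L^2$, because $D_kh\rightharpoonup0$. In that case the limiting symbol vanishes for all $\tau\ne0$. By (P), outside a negligible set we thus obtain $S_1\equiv0$. Taking $\tau\perp\xi$ in \eqref{eq:symbol}, we also see that $S_n(\cdot,\xi)\equiv0$ implies $S_{n+1}(\cdot,\xi)\equiv0$ outside a negligible set. Using a countable dense set of vectors $\xi$, we conclude that $S_1\equiv\dots\equiv S_{2m}\equiv0$ outside a negligible set.

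The imaginary part of $\xi\cdot a_\omega\xi$ is $-\omega\,\xi\cdot\epsilon\xi$ or $\omega^{-1}\xi\cdot\sigma\xi$, according to the convention. Hence the numbers $\xi\cdot a_\omega(y)\xi$, $\omega\in K$, and their conjugates are $2m$ distinct non-zero numbers. The equations $S_1=\dots=S_{2m}=0$ are therefore an invertible Vandermonde system for the numbers $\xi\cdot T_\omega(y,y)\xi$ and their conjugates. As $T_\omega(y,y)$ is symmetric, it vanishes.

\smallskip
\emph{Step 3. The rest of $\Z$ is negligible.}

Take a point of $\Z$ at which the conclusions of Steps 1 and 2 hold. Choose $\omega\in K$ such that some $G^i_\omega\not\equiv0$, and drop the index $\omega$. The element $\sum_i(E^i\otimes G^i+G^i\otimes E^i)$ of $\mathcal V\otimes\mathcal V$ is not zero. Indeed, taking the tangential trace in the first factor gives $\sum_i(\phi_i\times\nu)\otimes G^i$, and the traces $\phi_i\times\nu$ are independent. By Step 1, restriction to any ball is injective on $\mathcal V$, so restriction to any product of two balls is injective on $\mathcal V\otimes\mathcal V$. Hence
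\begin{equation}\label{eq:dense}
T(z,y)\ne0\quad\text{on an open and dense subset of }\Omega_x\times\Omega_x.
\end{equation}

By Step 2 and (P), after discarding a negligible set we may assume that the operator sending $h$ to the function $y\mapsto\partial_hT(y,y)$ has finite rank $q$. It suffices to treat each value of $q$ separately. For $y\notin\supp h$ and $\xi\in\R^3$ we have
\[
\partial_h\bigl(\xi\cdot T(y,y)\xi\bigr)=2\int_\Omega h(z)\,R(z,y)\xi\cdot T(z,y)\xi\,dz.
\]
Letting $h$ concentrate at $z_k$, we deduce that for any distinct points $z_k,y_n\in\Omega_x$ the matrix $\bigl(R(z_k,y_n)\xi\cdot T(z_k,y_n)\xi\bigr)_{k,n}$ has rank at most $q$.

Given $N$, use \eqref{eq:dense} to choose rational points $z_k,y_n\in\Omega_x$ as in Lemma~\ref{lem:products} with all $T(z_k,y_n)\ne0$. Then choose a rational $\xi$ with all $T(z_k,y_n)\xi\ne0$. By the definition of $T$, we can write $T(z_k,y_n)\xi=A_kB_n$ with $A_k\in\C^{3\times2b}$ and $B_n\in\C^{2b}$. The rank bound provides $A'_k,B'_n\in\C^q$ such that
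\begin{equation}\label{eq:grid}
R(z_k,y_n)\xi\cdot A_kB_n-A'_k\cdot B'_n=0,\qquad k,n=1,\dots,N.
\end{equation}
For each of the countably many choices of $z_k,y_n,\xi$, we view \eqref{eq:grid} as $N^2$ tame equations for $M$, with free parameters $\omega,A_k,B_n,A'_k,B'_n$. The number of real parameters is $d=1+(16b+4q)N$. For $h$ supported away from the points, the derivative $\partial_h$ of the left-hand side is
\[
\int_\Omega h(w)\,A_kB_n\cdot R(z_k,w)R(w,y_n)\xi\,dw .
\]
Since $A_kB_n\ne0$, Lemma~\ref{lem:products} shows that the resulting vectors span $\C^{N^2}$ over $\C$ as $h$ varies. So the derivative has real rank at least $N^2$. By Lemma~\ref{lem:codim}(1), the media under consideration form a set of codimension at least $N^2-d/\alpha$. This tends to infinity with $N$, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\Z$ be the set of all $(x,\omega_1,\dots,\omega_m,M)$ such that $M$ is regular and $\omega_1,\dots,\omega_m$ are distinct elements of $\F_M(x)$. The frequencies are fixed in part (1) and are parameters in part (2). By Proposition~\ref{prop:regular}, it is enough to estimate the projection of $\Z$.

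Write $\mathbf U_\omega=(U^1_\omega,\dots,U^b_\omega)$ and $g_\omega(x,M)=Z(x,j_x\mathbf U_\omega)$, where $Z(x,\cdot)$ is entire. At a point of $\Z$ consider the functions
\[
P_k(v)=Z(x,j_x\mathbf U_{\omega_k}+v),\qquad v\in(J_{x,\omega_k})^b,\quad k=1,\dots,m.
\]
The condition $\omega_k\in\F_M(x)$ says exactly that $P_k(0)=0$ and $P_k\not\equiv0$. Let $P^0_k$ be the lowest non-zero homogeneous part of $P_k$, and let $n_k\ge1$ be its degree. We may restrict to the subset $\Z'\subseteq\Z$ on which $n_1,\dots,n_m$ take given values.

Fix a point of $\Z'$, with components $x_0$ and $M_0$, and choose $v_k$ with $P^0_k(v_k)\ne0$. By regularity there is $h\in C_c^\infty(\Omega_{x_0};\R)$ such that $j_{x_0}\partial_h\mathbf U_{\omega_k}=v_k$ for all $k$. Define
\[
\Psi=\bigl(\partial_h^{\,n_k-1}g_{\omega_k}\bigr)_{k=1}^m\in\C^m=\R^{2m}.
\]
At nearby points of $\Z'$ we still have $x\notin\supp h$. There, by \eqref{eq:var} and \eqref{eq:J}, the increment $j_x\mathbf U_{\omega_k}(M+sh)-j_x\mathbf U_{\omega_k}(M)$ lies in $(J_{x,\omega_k})^b$ and is $O(s)$. Hence $g_{\omega_k}(x,M+sh)=O(s^{n_k})$, and so $\Psi=0$ on $\Z'$ near the chosen point.

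Given $c\in\C^m$, regularity also provides $h'\in C_c^\infty(\Omega_{x_0};\R)$ with $j_{x_0}\partial_{h'}\mathbf U_{\omega_k}=c_kv_k$ for all $k$. Then
\[
g_{\omega_k}(x_0,M_0+sh+s'h')=(s+c_ks')^{n_k}P^0_k(v_k)+O\bigl((|s|+|s'|)^{n_k+1}\bigr),
\]
whence $\partial_{h'}\Psi=(n_k!\,c_kP^0_k(v_k))_k$. Thus the derivative of $\Psi$ is onto. By Proposition~\ref{prop:A}, $\Psi$ is analytic in the frequencies and the medium, with values in $W^{1,p}(\Omega)$. Lemma~\ref{lem:codim}(2) with $N=2m$ now gives part (1), for $n=0$, and part (2), for $n=m$. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
For $c>0$, the closed sets in Definition~\ref{def:codim} have empty interior in $\mathcal C$. Sets of positive codimension are therefore meager in the Baire space $\mathcal C$. For fixed $K$, completeness is an open condition on $M$, by Proposition~\ref{prop:A}. So (1) and (2) follow from the two parts of Theorem~\ref{thm:main}, with $m=2$ and $m=4$ respectively, and the set in (3) is closed.

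If no finite $K\subseteq\Kad$ works, by compactness there is $x$ with $g_\omega(x,M)=0$ for all $\omega\in\Kad$. Attainability at $(x,\omega)$ is an open condition on $\omega$, by \eqref{eq:J} and the last assertion of Proposition~\ref{prop:A}. Hence $\F_M(x)$ is infinite, and Theorem~\ref{thm:main}(2) applies for every $m$.
\end{proof}

\section{Applications to hybrid problems}\label{sec:appl}

\subsection{The explicit illuminations}

\begin{lem}\label{lem:gradient}
Let $\kappa\le2$, $x\in\cl$ and $u\in W^{\kappa+1,p}(\Omega;\C)$ with $u=0$ on $\bo$. If $\kappa=2$, assume that $\dv(a\nabla u)(x)=0$. Then some local solution $(E,H)$ at $x$ with boundary value $0$ satisfies $j_xE=j_x\nabla u$.
\end{lem}

\begin{proof}
We have $\nabla u=Rf$ with $f=-a\nabla u\in W^{\kappa,p}$. The Taylor polynomial $P$ of $f$ at $x$ of degree $\kappa-1$ is divergence free, so $P=\curl A$ for a polynomial field $A$ with $A(x)=0$. Let $\chi_\rho=\chi((\cdot-x)/\rho)$, where $\chi$ is a cut-off function equal to $1$ near $0$, and put
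\[
f_\rho=\chi_\rho(f-P)+\curl(\chi_\rho A).
\]
As $\rho\to0$, the first term tends to $0$ in $W^{\kappa,p}$ by Morrey's inequality. The second is divergence free and tends to $0$ in $L^p$. By estimate \eqref{eq:divf} below, $R(f-f_\rho)\to\nabla u$ in $W^{\kappa,p}$. Since $f-f_\rho$ vanishes near $x$, the pair $\RR(f-f_\rho)$ is a local solution. The vectors $j_xE$ coming from such local solutions form a finite-dimensional, hence closed, space, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:appl}]
The traces are independent, because a harmonic polynomial that is constant on $\bo$ is constant.

If $x\in\bo$, let $\nu$ be the normal at $x$ and $d$ the signed distance to $\bo$, with $\nabla d(x)=\nu$. If $x\in\Omega$, let $\nu$ be any unit vector and $d(y)=\nu\cdot(y-x)$. For $c\in\R$ and a real vector $v\perp\nu$, apply Lemma~\ref{lem:gradient} to a function equal to
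\[
d(y)\bigl(c+v\cdot(y-x)+\tfrac12\lambda d(y)\bigr)
\]
near $x$. When $\kappa=2$, we choose $\lambda\in\C$ so that $\dv(a\nabla u)(x)=0$, which is possible since $\nu\cdot a\nu\ne0$. Taking $c=1$ and $v=0$, we see that any multiple of $\nu$ can be added to the value $E(x)$ of a local solution. Hence there are local solutions with boundary values $\phi_i$ and $E^i(x)=\phi_i(x)$. This shows that $\zeta^{(1)}$ and $E^1\cdot\e_2$ are attainable.

Let $\kappa=2$. Taking $c=0$, we see that any multiple of
\[
S_v=v\otimes\nu+\nu\otimes v+\lambda_v\,\nu\otimes\nu
\]
can be added to $\nabla E(x)$ without changing $E(x)$. For $k=1,2,3$, let $t_k$ be the projection of $\phi_{2k-1}$ onto $\nu^\perp$, and choose local solutions with $E^{2k-1}(x)=t_k+c_k\nu$, where the $c_k$ are arbitrary. Adding $sS_{v_k}$ to $\nabla E^{2k}(x)$ adds $s(S_{v_k}-\lambda_{v_k}I)E^{2k-1}(x)$ to $\eta(E^{2k-1},E^{2k})(x)$. So $\zeta^{(2)}$ becomes a polynomial in $s$ whose cubic coefficient is
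\[
\det\bigl[\,c_kv_k-\lambda_{v_k}t_k+(v_k\cdot t_k)\nu\,\bigr]_{k=1,2,3}.
\]
The vectors $t_k$ are not all zero; say $t_3\ne0$. Take $v_3=t_3$ and a basis $v_1,v_2$ of $\nu^\perp$. The coefficient of $c_1c_2$ in this determinant is $|t_3|^2\det[v_1\ v_2\ \nu]\ne0$. Thus $\zeta^{(2)}$ is attainable. So is $\zeta^{(3)}$, because the product of two non-zero polynomials on an affine space is non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We combine the invariance of Maxwell's equations under changes of variables (see, e.g., \cite{GKLU}) with strongly distorting boundary maps, in the spirit of Laugesen's example for harmonic mappings \cite{L}.

Let $B$ be the unit ball, $F\colon\overline B\to\cl$ an orientation preserving diffeomorphism and $\mu_0>0$. Consider the medium
\[
M_F=(\mu_0A_F,A_F,A_F),\qquad A_F=\frac{DF\,{}^tDF}{\det DF}\circ F^{-1}.
\]
Since $\curl\phi\cdot\nu=0$, the tangential part of an illumination $\phi$ is the surface gradient of some $\psi\in C^1(\bo)$. The fields $\tilde E={}^tDF\,(E\circ F)$ and $\tilde H={}^tDF\,(H\circ F)$ solve \eqref{eq:maxwell} in $B$ with the constant coefficients $(\mu_0,1,1)$, and the tangential part of $\tilde E$ on $S^2$ is the gradient of the potential $\chi=\psi\circ F$. The map $\chi\mapsto\tilde E(0)$ is linear and continuous, and commutes with rotations. By Schur's lemma,
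\begin{equation}\label{eq:center}
\tilde E(0)=c(\omega)\int_{S^2}\chi(y)\,y\,dS.
\end{equation}

Every orientation preserving diffeomorphism $S^2\to\bo$ extends to such an $F$ \cite{S}. We shall also use the following fact.
\begin{itemize}
\item[(D)] Every measurable map $S^2\to\bo$ is an $L^2$ limit of orientation preserving diffeomorphisms.
\end{itemize}
To see this, approximate the map by one that takes distinct constant values on finitely many disjoint closed caps, which cover all but a small area. Then shrink each cap towards its center by an isotopy, and compose with a diffeomorphism sending the centers to those values.

\begin{proof}[Proof of part (1)]
Let $\psi\colon\bo\to\R^n$ list a basis, modulo constants, of the span of the real and imaginary parts of the potentials $\psi_i$; we may assume $n\ge1$. By \eqref{eq:center}, it suffices to find $F$ with $\int_{S^2}\psi(F(y))\otimes y\,dS=0$ and to take $x_0=F(0)$.

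The tangential derivatives of $\psi$ span $\R^n$. So there are disjoint short arcs $\gamma_1,\dots,\gamma_{3n}$ in $\bo$ and small caps $C_1,\dots,C_{3n}\subseteq S^2$, with all the $\pm C_j$ disjoint, such that the tensors $(\psi\circ\gamma_j)'(0)\otimes m_j$, where $m_j=\int_{C_j}y\,dS$, form a basis of $\R^n\otimes\R^3$. The map
\[
s\in\R^{3n}\longmapsto\sum_j\bigl(\psi(\gamma_j(s_j))-\psi(p_j)\bigr)\otimes m_j
\]
has non-zero degree at $0$ on a small ball $|s|\le\delta$ if $p_j=\gamma_j(0)$. The same then holds for nearby points $p_j$ lying off the arcs, which we now fix. Fix also a point $p_0$ off the arcs. Using flows supported near the arcs, construct a smooth family of diffeomorphisms $\Phi_s$ of $\bo$, with $\Phi_0$ the identity, that fix $p_0,\dots,p_{3n}$ and send $\gamma_j(0)$ to $\gamma_j(s_j)$. Let $f$ equal $\gamma_j(0)$ on $C_j$, $p_j$ on $-C_j$, and $p_0$ elsewhere. Then the above map is $s\mapsto\int_{S^2}\psi(\Phi_s(f(y)))\otimes y\,dS$. By (D) we can replace $f$ by a diffeomorphism without changing the degree. So the integral vanishes for some $s$, and we let $F$ extend $\Phi_s\circ f$.
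\end{proof}

\begin{proof}[Proof of part (2)]
For $0\le t<1$, the rescaled Koebe function
\[
f(w)=\frac{w}{(1-tw)^2}=\sum_{n\ge1}nt^{n-1}w^n
\]
is univalent near the closed unit disc and has real coefficients. For $y\in\overline B$ put $w=y_3+\ii(y_1^2+y_2^2)^{1/2}$, $\varrho=\im f(w)/\im w>0$ and
\[
F(y)=(\varrho y_1,\varrho y_2,\re f(w)).
\]
The functions $\varrho$, $\re f$ and $|f'|^2$ are even in $\im w$, hence smooth in $y$. Thus $F$ is a diffeomorphism onto the closure of a smooth ball $\Omega$. The tensor $A_F$ equals $\varrho^{-1}$ on the meridian planes and $\varrho|f'|^{-2}$ in the azimuthal direction.

For $\phi=\e_3$, the potential $\chi=\re f$ is invariant under the reflections in the meridian planes. By uniqueness, $\tilde E$ is tangent to these planes and $\tilde H$ is azimuthal, and the same holds for $E$ and $H$. Therefore $(E,H)$ also solves \eqref{eq:maxwell} with the scalar coefficients
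\[
\mu=\mu_0(\varrho|f'|^{-2})\circ F^{-1},\qquad\epsilon=\sigma=\varrho^{-1}\circ F^{-1}.
\]
Finally, $\int_0^\pi\cos n\vartheta\cos\vartheta\sin\vartheta\,d\vartheta$ equals $2/(4-n^2)$ for odd $n$ and $0$ for even $n$. Hence
\[
\int_{S^2}\chi\,y\,dS=4\pi\Bigl(\frac13-\sum_{n=3,5,\dots}\frac{nt^{n-1}}{n^2-4}\Bigr)\e_3 .
\]
The bracket is positive for $t=0$ and negative for $t^2=5/9$, so it vanishes for some $t$. We conclude by \eqref{eq:center}.
\end{proof}

\begin{proof}[Proof of part (3)]
We first construct stable zeros in $B$, with suitable real potentials. Put $z=\mu_0(\omega^2+\ii\omega)$. If $P$ is a homogeneous harmonic polynomial of degree $\ell\ge1$, then
\[
v=P(y)\sum_{n\ge0}\gamma_n(\ell)z^n|y|^{2n},\qquad\gamma_n(\ell)=\frac{(-1/2)^n}{n!\,(2\ell+3)(2\ell+5)\cdots(2\ell+2n+1)},
\]
solves $\Delta v+zv=0$. Hence $\curl\curl(vy)=\nabla(v+y\cdot\nabla v)+zvy$ is the electric field of a solution in $B$. It follows that the field with potential $P$ is
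\begin{equation}\label{eq:Bl}
\tilde E=b_\ell(z)\nabla P+O(|y|^{\ell+1}),\qquad\frac1{b_\ell(z)}=\sum_{n\ge0}\frac{\ell+1+2n}{\ell+1}\gamma_n(\ell)z^n.
\end{equation}
The last series does not vanish for $\omega>0$, by uniqueness.

Write $b_\ell(z)=\sum_nc_n(\ell)z^n$ near $z=0$. As rational functions of $\ell$, the coefficients of $1/b_\ell$ have at most simple poles at $-1$ and $-3/2$, and the coefficient of $z$ has both poles. So $c_0=1$, and $c_n$ has a pole of order exactly $n$ at both points. A non-zero affine function of $\ell$ cannot vanish at both points. Hence the functions $c_n(\ell)$ and $\ell c_n(\ell)$, $n\ge0$, are linearly independent, and those with $n\le11$ are independent on some finite set $\{2,\dots,L\}$.

Let $z_j$ be the value of $z$ at $\omega_j$, and let $z$ run over the six distinct points $z_j,\overline{z_j}$. The span of the $18$ sequences
\[
b_\ell(z),\qquad b_\ell'(z),\qquad\ell b_\ell(z)\qquad(2\le\ell\le L)
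\]
contains divided differences that converge to $c_0,\dots,c_{11},\ell c_0,\dots,\ell c_5$ as $\mu_0\to0$. Fix $\mu_0$ so small that the $18$ sequences are independent. Then, by a choice of real numbers $q_\ell$, the nine complex sums $\sum_\ell q_\ell b_\ell(z_j)$, $\sum_\ell q_\ell b'_\ell(z_j)$ and $\sum_\ell\ell q_\ell b_\ell(z_j)$ can be prescribed. Consider
\[
f(w,\omega)=\sum_{\ell=2}^Lb_\ell(z)\,\partial_3P_\ell(w),
\]
where $P_\ell$ is real, harmonic and homogeneous of degree $\ell$. Here $\partial_3P_\ell$ is an arbitrary real harmonic polynomial, homogeneous of degree $\ell-1$. At $w=\e_3$, its value $q_\ell$ and its derivatives in $w_1,w_2$ are arbitrary real numbers, and its derivative in $w_3$ is $(\ell-1)q_\ell$. So the value and the differential of $f$ at the three points $(\e_3,\omega_j)$ can be prescribed. We take $f=0$ there, with
\[
df=dw_1+\ii\,dw_2+\ii\,d\omega\quad(j=1),\qquad df=dw_j+\ii\,d\omega\quad(j=2,3).
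\]
Then both maps
\begin{equation}\label{eq:maps}
(w_1,w_2)\mapsto f\bigl((w_1,w_2,1),\omega_1\bigr)\in\C,\qquad(w,\omega_1',\omega_2',\omega_3')\mapsto\bigl(f(w,\omega_j')\bigr)_j\in\C^3
\end{equation}
have a non-degenerate zero. By degree theory, they still have zeros nearby if $f$ is replaced by a uniformly close continuous function.

Take the potentials $\chi=(y_1,y_2,\sum_\ell\delta^{1-\ell}P_\ell)$. By \eqref{eq:Bl},
\[
b_1(z)^{-2}\det\begin{bmatrix}\tilde E^1_\omega&\tilde E^2_\omega&\tilde E^3_\omega\end{bmatrix}(\delta w)\to f(w,\omega)
\]
locally uniformly as $\delta\to0$. Fix $\delta$ small. Choose $x_*\in\Omega$ and $t>0$ such that $x_*+t\chi$ maps $S^2$ into $\Omega$; this change of potentials multiplies the determinant by $t^3$. Every point of $\Omega$ is a convex combination of two points of $\bo$. Splitting small cells of $S^2$ accordingly and using (D), we find diffeomorphisms $F_n\colon\overline B\to\cl$ with $F_n\rightharpoonup x_*+t\chi$ weakly in $L^2(S^2)$.

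Weak convergence of potentials in $L^2(S^2)$ implies uniform convergence of the fields on $B(0,1/2)$, locally uniformly in $\omega$. Indeed, for a smooth potential $\chi$, extended to $B$, we have $\tilde E=\nabla\chi+R(a\nabla\chi)$. If $g\in L^2$ is supported in $B(0,3/4)$, then $\dv(g+aRg)=0$ gives
\[
\int_B\tilde E\cdot g=\int_B\nabla\chi\cdot(g+aRg)=\int_{S^2}\chi\,aRg\cdot\nu\,dS .
\]
By the local estimate \eqref{eq:local} below, the functions $aRg\cdot\nu$ with $\|g\|_{L^2}\le1$ and $\omega$ in a compact set are relatively compact in $L^2(S^2)$. This yields convergence in $L^2(B(0,3/4))$, and \eqref{eq:local} upgrades it to uniform convergence on $B(0,1/2)$.

In the medium $M_{F_n}$, the illuminations $\e_1,\e_2,\e_3$ correspond to the potentials given by the components of $F_n$. So, for $n$ large and for all media close to $M_{F_n}$, the function
\[
t^{-3}b_1(z)^{-2}\det DF_n(\delta w)\,\det\begin{bmatrix}E^1_\omega&E^2_\omega&E^3_\omega\end{bmatrix}(F_n(\delta w))
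\]
is uniformly close to $f(w,\omega)$ near the points $(\e_3,\omega_j)$. The zeros of the two corresponding maps \eqref{eq:maps} give the two assertions.
\end{proof}

\section{Maxwell's equations}\label{sec:maxwell}

It remains to prove Propositions~\ref{prop:A}, \ref{prop:B} and \ref{prop:C}. We let $(\omega,M)$ vary in a small complex neighborhood of a given real pair, the tensors remaining symmetric. All constants are uniform in this neighborhood.

\subsection{Well-posedness and regularity}

Problem \eqref{eq:source} amounts to finding $E\in H_0(\curl,\Omega)$ such that
\[
\int_\Omega\mu^{-1}\curl E\cdot\curl v-(\omega^2\epsilon+\ii\omega\sigma)E\cdot v=\ii\omega\beta\int_\Omega f\cdot v,\qquad v\in H_0(\curl,\Omega).
\]
For real $(\omega,M)$ and $v=\overline E$, the imaginary part of the left-hand side controls $\|E\|_{L^2}^2$, and then the real part controls $\|\curl E\|_{L^2}^2$. This coercivity persists in a complex neighborhood. By the Lax--Milgram lemma, $\RR\colon L^2\to H(\curl,\Omega)^2$ is well defined, bounded and holomorphic in $(\omega,M)$. As the form is symmetric, so is $R$. In the same way $U^i_\omega$ exists, is unique, and is holomorphic with values in $L^2$.

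We use the standard div--curl estimate. Let $A\in W^{\kappa,p}(\Omega)$ be a complex symmetric tensor with positive definite real part, and let $1\le k\le\kappa$ and $2\le q\le p$. If $u\in L^2$ satisfies $u\times\nu=0$ or $Au\cdot\nu=0$ on $\bo$, then
\begin{equation}\label{eq:divcurl}
\|u\|_{W^{k,q}}\le C\bigl(\|\curl u\|_{W^{k-1,q}}+\|\dv(Au)\|_{W^{k-1,q}}\bigr)
\end{equation}
whenever the right-hand side is finite. The constant depends on $A$ only through its norm and ellipticity. For $A=I$ see \cite{AS}. In general, following \cite{A18}, write $u=v+\nabla\pi$ with $\dv v=0$ and with $v\times\nu=0$, $\pi=0$ (respectively $v\cdot\nu=0$) on $\bo$. The case $A=I$ bounds $v$. The potential solves $\dv(A\nabla\pi)=\dv(Au)-\dv(Av)$ with a Dirichlet or conormal condition, and is bounded by the $L^q$ theory of strongly elliptic equations \cite{AQ,Mo}. See also \cite{AC14} for the resulting regularity of Maxwell's equations.

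Solutions of \eqref{eq:source} satisfy $\dv(aE)=-\dv f$, $\dv(\mu H)=0$ and $\mu H\cdot\nu=0$. The same holds, with $f=0$, for solutions of \eqref{eq:maxwell}, because $\curl\phi_i\cdot\nu=0$. Repeated use of \eqref{eq:divcurl} and of the Sobolev embedding moves the fields along the chain
\[
L^2,\quad W^{1,2},\quad W^{1,\min(6,p)},\quad W^{1,p},\quad W^{2,p},\quad\dots,\quad W^{\kappa,p},
\]
as far as the data allow. Applied to $E^i_\omega-\phi_i$ and $H^i_\omega$, this bounds $U^i_\omega$ in $W^{\kappa,p}$. Applied to $\RR f$, it bounds $\|\RR f\|_{W^{1,p}}$ by $C(\|f\|_{L^p}+\|\dv f\|_{L^p})$. With one more step for the electric field alone if $\kappa=2$, we obtain
\begin{equation}\label{eq:divf}
\|Rf\|_{W^{\kappa,p}}\le C\bigl(\|f\|_{L^p}+\|\dv f\|_{W^{\kappa-1,p}}\bigr)\qquad(\kappa\le2).
\end{equation}

Let $O\subseteq\R^3$ be open, and let $V=(E,H)$ solve the homogeneous equations in $\Omega\cap O$, with $E\times\nu=0$ on $\bo\cap O$. Testing with $\chi^2\overline E$, for a cut-off function $\chi$, bounds $\chi H$ by $E$ in $L^2$. The same bootstrap with nested cut-off functions then gives
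\begin{equation}\label{eq:local}
\|\chi V\|_{W^{\kappa,p}(\Omega)}\le C_\chi\|E\|_{L^2(\Omega\cap O)},\qquad\chi\in C_c^\infty(O).
\end{equation}
If $B(y,2\rho)\subseteq\Omega\cap O$ and $\rho\le1$, the fields $E_\rho=E(y+\rho\,\cdot)$ and $H_\rho=\rho H(y+\rho\,\cdot)$ satisfy
\[
\curl E_\rho=\ii\omega\mu_\rho H_\rho,\qquad\curl H_\rho=\rho^2\beta a_\rho E_\rho,\qquad\dv(a_\rho E_\rho)=\dv(\mu_\rho H_\rho)=0.
\]
The rescaled coefficients $\mu_\rho,a_\rho$ are bounded in $W^{1,p}(B(0,2))$, since $p>3$. So the same argument yields, uniformly in $y$ and $\rho$,
\begin{equation}\label{eq:scaled}
\|E_\rho\|_{C^{0,\alpha}(B(0,1))}\le C\|E_\rho\|_{L^2(B(0,2))}.
\end{equation}

\subsection{Analyticity properties}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
A map that is holomorphic into $L^2$ and locally bounded in $W^{\kappa,p}$ is holomorphic into $W^{\kappa,p}$. This applies to $U^i_\omega$ and, by \eqref{eq:local}, to $\chi\RR f$ when $f$ vanishes near $\supp\chi$. Subtracting the equations for $M+h$ and $M$ gives \eqref{eq:var}.

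One inclusion in \eqref{eq:J} is obvious. Conversely, let $(E,H)$ be a local solution at $x$ with boundary value $0$, and let $\chi$ be a cut-off function with small support, equal to $1$ near $x$. By \eqref{eq:local}, the field
\[
H'=(\ii\omega\mu)^{-1}\curl(\chi E)=\chi H+(\ii\omega\mu)^{-1}(\nabla\chi\times E)
\]
belongs to $W^{1,p}(\Omega)$. Hence $(\chi E,H')=\RR f$ with $f=\beta^{-1}\curl H'-a\chi E\in L^2$. Near $x$ we have $f=0$ and $\RR f=(E,H)$.
\end{proof}

\subsection{Green's functions}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Let $O$ be a small ball containing $x$. By \eqref{eq:local} and the Hahn--Banach theorem, there is $g\in L^2(\Omega\cap O)$ such that $\lambda\cdot j_x(E,H)=\int g\cdot E$ for all solutions in $\Omega\cap O$ with boundary value $0$. Extend $g$ by zero. If $f=0$ in $O$, then
\[
\lambda\cdot j_x\RR f=\int g\cdot Rf=\int Rg\cdot f.
\]
So we define $G=Rg$ outside $\overline O$. By \eqref{eq:G}, these definitions agree as $O$ shrinks. We have $G\times\nu=0$, and \eqref{eq:local} bounds the $C^{0,\alpha}$ norm of $G$ on compact subsets of $\cl\setminus\overline O$ by $C\|g\|_{L^2}\le C|\lambda|$. The same argument applies to the functional $\lambda\cdot(j_x-j_{x'})$, for $x'$ near $x$, whose norm is at most $C|\lambda||x-x'|^\alpha$. Hence $G(y)$ is locally uniformly $\alpha$-H\"older in $(x,\lambda,y)$.

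The left-hand side of \eqref{eq:G} is holomorphic in $(\omega,M)$. Letting $f$ concentrate at $y$ shows that $G(y)$ is holomorphic too. Joint continuity and tameness now follow from Cauchy's estimates. Finally, if $O\cap\supp h=\emptyset$, the same $g$ serves for all the media $M+sh$. Thus $\partial_hG=R(hRg)=R(hG)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
The operators $D_n$ are unitary on $L^2(\R^3)$, and $R$ is bounded from $L^2$ to $H_0(\curl,\Omega)$. So the fields $u_n=D_n^{-1}RD_nf$ are bounded in $L^2(\R^3)$, and $\|\curl u_n\|_{L^2}\le C\rho_n$. Moreover $\dv(a(y_n+\rho_n\cdot)u_n+f)=0$ on any fixed ball, for $n$ large. Every weak limit $u\in L^2(\R^3)$ thus satisfies $\curl u=0$ and $\dv(a_0u+f)=0$. Taking Fourier transforms, we get $u=\Gamma f$.

Equivalently, $\Gamma f=\nabla\dv(\Phi*f)$, where $\Phi=cQ^{-1/2}$, with $c^{-2}=16\pi^2\det a_0$, is the fundamental solution of $-\dv(a_0\nabla\cdot)$. Off the diagonal, the kernel of $\Gamma$ is therefore $\nabla^2\Phi=cQ^{-5/2}\Lambda$. The kernel of $D_n^{-1}RD_n$ is $\rho_n^3R(y_n+\rho_nz,y_n+\rho_nw)$. These operators are symmetric and uniformly bounded on $L^2$. So the argument of the previous proof, with \eqref{eq:scaled} in place of \eqref{eq:local}, shows that their kernels are bounded in $C^{0,\alpha}$ on compact subsets of $\{z\ne w\}$. The weak convergence and the Arzel\`a--Ascoli theorem give locally uniform convergence.
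\end{proof}

\end{document}
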